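\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A Short Proof of the Projectivity Criterion for Moishezon Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Villalobos-Paz proved that the only obstruction to the projectivity of a $\Q$-factorial, log terminal Moishezon space $Y$ is a rational curve $C$ with $-[C]\in\NE(Y)$. We give a short proof of the general form of his theorem, for klt pairs that are proper over an algebraic space in characteristic $0$. It does not use the minimal model program over algebraic spaces. Instead, we add a large multiple of a nef divisor on $Y$ to the boundary of a projective resolution, and show that the ordinary minimal model program of the resulting pair never loses its morphism to $Y$.
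\end{abstract}

\section{Introduction}

Moishezon spaces are the reduced, irreducible, compact complex spaces that become projective after a bimeromorphic modification. By a theorem of Artin \cite{Art}, they can be studied as proper algebraic spaces over $\mathbb{C}$. Hironaka's threefolds \cite[Appendix B]{Har} show that even a smooth one can fail to be projective. In those examples the failure is visible on rational curves: a non-zero effective combination of them has degree zero against every line bundle.

Peternell \cite{Pet} found a rational curve on every smooth, non-projective Moishezon threefold. Shokurov \cite{Sho} reduced the corresponding statement for analytically $\Q$-factorial dlt pairs of any dimension to the minimal model program (MMP), and it became unconditional in \cite[Corollary 1.4.6]{BCHM}. A rational curve is not in itself an obstruction to projectivity, but a curve $C$ with $-[C]\in\NE(Y)$ is one. Koll\'ar \cite[Theorem 5.1.4]{Kol} showed that for normal, $\Q$-factorial threefolds there is no other. These two lines of work meet in the following result of Villalobos-Paz \cite[Theorem 1.1]{VP}, of which we give a new proof:

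\begin{thm}\label{main}
Let $k$ be a field of characteristic $0$, let $\psi:Y\to U$ be a proper morphism between normal algebraic spaces of finite type over $k$, and let $(Y,\Delta)$ be klt. Then at least one of the following holds:
\begin{enumerate}
\item $\psi$ contracts a rational curve $C$ with $-[C]\in\NE(Y/U)$;
\item there is a small modification $Y^{\mathrm{qf}}\to Y$ such that $Y^{\mathrm{qf}}$ is $\Q$-factorial and projective over $U$.
\end{enumerate}
\end{thm}

In the $\Q$-factorial case, this becomes a criterion:

\begin{cor}\label{maincor}
If moreover $Y$ is $\Q$-factorial, then $\psi$ is projective exactly when it contracts no rational curve $C$ with $-[C]\in\NE(Y/U)$.
\end{cor}

The proof in \cite{VP} takes a resolution $X\to Y$ that is projective over $U$ and runs an MMP for $X$ over $Y$. That program must first be constructed, by descending its steps from \'etale charts of $Y$. A generic scaling divisor is then used to make the steps extremal, and the cones of curves over $Y$ and over $U$ are compared at the first step where projectivity is lost. The MMP over algebraic spaces has since been developed in general by Lyu and Murayama \cite{LM}. Hacon, Li and Xie \cite{HLX} have proved a K\"ahler analogue of Theorem \ref{main} along the lines of \cite{VP}, using a sequence of log canonical models over $Y$ and the finiteness of such models.

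Our proof needs no descent of MMP steps, no genericity and no comparison of cones. If the first alternative fails, then by convex duality there is a nef $\R$-divisor $L$ on $Y$ that is positive on every contracted rational curve. We add a large multiple of $L$ to the boundary on $X$ and run an ordinary MMP over an affine chart of $U$. The bound on lengths of extremal rays forces every contraction to be $L$-trivial. Its fibres are rationally chain connected, so they map to points of $Y$, and hence the program stays over $Y$.

The resulting ample model can be written down in advance, so nothing has to be glued. For a Weil divisor $F$ on $Y$, put $Y_F=\mathrm{Proj}_Y\bigoplus_{m\geq0}\cO_Y(mF)$; this is a small modification of $Y$ by Lemma \ref{proj}. In Section 2 we prove:

\begin{thm}\label{tech}
Let $\psi$ and $(Y,\Delta)$ be as in Theorem \ref{main}, and let $L$ be a $\psi$-nef $\R$-Cartier divisor that is positive on every rational curve contracted by $\psi$. Let $g:X\to Y$ be a log resolution of $(Y,\Delta)$, let $A$ be a Cartier divisor on $X$ that is ample over $U$, and put $H=g_\star A$. Then $Y_H$ is projective over $U$.
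\end{thm}

Theorem \ref{main} and its corollary are deduced in Section 3. We do not reprove the results of \cite{VP} on the MMP over algebraic spaces or on dlt modifications.

Several of the ideas are borrowed. Running the MMP over a chart of $U$, and using the absence of rational curves to keep the morphism to $Y$, is the method of \cite{Sho} and \cite{BCHM}; it corresponds to $L=0$. See \cite{McK} for a related use of the MMP. Adding a large multiple of a nef Cartier divisor to make an MMP trivial for that divisor is a standard device; see \cite[Lemma 4.4]{BZ}. Our $L$ need not be rational, and we deal with this by combining two other familiar arguments. One is Shokurov's use of a curve of least degree in an extremal ray (see \cite[Section 3]{Bir}, and \cite[Section 3]{Has} for a recent use along an MMP). The other is the lattice point argument behind the discreteness of rays in Mori's cone theorem. Finally, $\Q$-factorialising one divisor at a time goes back to \cite{Kaw88} and also appears in \cite[Corollary 4.2]{VP}.

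\section{Technical Results on the MMP with a Nef Twist}

\begin{nota}
Algebraic spaces are quasi-separated, and boundaries are effective $\R$-divisors. On a space over $U$, all curves are understood to be contracted to a point of $U$. The words nef, big and ample are relative to $U$ unless another base is named. A curve is \emph{rational} if it is the image of a morphism from $\mathbb{P}^1_{\bar k}$. A proper morphism is \emph{projective} if it has a relatively ample line bundle. A \emph{contraction} is a projective morphism $\phi:X\to T$ of normal varieties with $\phi_\star\cO_X=\cO_T$. A \emph{small modification} is a proper birational morphism from a normal space that has no exceptional divisors.

We write $\rho(Y/U)=\dim N^1(Y/U)$. This is finite by \cite[Chapter IV]{Kle}, because $N^1$ injects under pullback to a projective resolution and to an \'etale cover of $U$.
\end{nota}

We recall three standard theorems about varieties. Like the other results that we quote over $\mathbb{C}$, they hold over any algebraically closed field of characteristic $0$ by the Lefschetz principle. Let $X\to U$ be a projective morphism of normal quasi-projective varieties, and let $(X,B)$ be a $\Q$-factorial klt pair of dimension $n$ with $B$ big.

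\begin{enumerate}
\item[(A)] Some $(K_X+B)$-MMP over $U$ terminates, with either a minimal model or a Mori fibre space. If $K_X+B$ is nef, then it is $\R$-linearly equivalent to the pullback of an ample $\R$-divisor by a contraction over $U$. See \cite[Corollaries 1.4.2 and 3.9.2]{BCHM}.
\item[(B)] Every $(K_X+B)$-negative extremal ray of $\NE(X/U)$ is spanned by a rational curve $C$ with $(K_X+B)\cdot C\geq-2n$. See \cite{Kaw91} and \cite[Theorem 3.8.1]{BCHM}.
\item[(C)] If $\phi:X\to T$ is a contraction over $U$ and $-(K_X+B)$ is $\phi$-nef, then the fibres of $\phi$ are rationally chain connected. See \cite[Corollary 1.4]{HM}.
\end{enumerate}

The reference for (C) has rational boundaries. To reduce to that case, write $B\sim_\R P+N$ with $P$ ample and $N\geq0$. Replace $B$ by $(1-\eta)B+\eta N$ for small $\eta>0$, so that $-(K_X+B)$ becomes $\phi$-ample, and then perturb the coefficients.

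We also use the negativity lemma \cite[Lemma 3.39]{KM}: if $q$ is a projective birational morphism of normal spaces, $-G$ is a $q$-nef $\R$-Cartier divisor and $q_\star G\geq0$, then $G\geq0$. It applies to algebraic spaces because it is \'etale local on the target. The next lemma is well known for varieties, and extends for the same reason.

\begin{lem}\label{proj}
Let $(Y,\Delta)$ be a klt pair, with $Y$ an algebraic space of finite type over $k$, and let $F$ be a Weil divisor on $Y$. Then $Y_F\to Y$ is the unique small modification on which the strict transform of $F$ is $\Q$-Cartier and ample over $Y$. Its formation commutes with \'etale base change and with extension of $k$.
\end{lem}

\begin{proof}
The algebra $\bigoplus_{m\geq 0}\cO_Y(mF)$ commutes with these base changes, so we may assume that $k=\bar k$, that $Y$ is an affine variety, and then that $F\geq0$. By \cite[Lemma 6.2]{KM}, if a modification with the stated properties exists, then the algebra is finitely generated and the modification is its Proj. The variety $Y$ has a projective, small, $\Q$-factorial modification $Y'$ \cite[Corollary 1.4.3]{BCHM}. Let $\Delta'$ and $F'$ be the strict transforms. For small $\eta>0$ the pair $(Y',\Delta'+\eta F')$ is klt, so it has a log canonical model over $Y$ \cite[Theorem 1.2]{BCHM}. This model has the required properties, since $K_{Y'}+\Delta'$ is pulled back from $Y$.
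\end{proof}

In the next two lemmas we make the following assumption:

\medskip
$(\dagger)$ The hypotheses of Theorem \ref{tech} hold, $k$ is algebraically closed, $U$ is an affine variety, and $Y$ is irreducible of dimension $n$.
\medskip

Thus $X$ is a smooth quasi-projective variety. Let $\Theta$ be the strict transform of $\Delta$ plus $1-\eta$ times the reduced exceptional divisor of $g$, with $\eta>0$ small. Then $(X,\Theta)$ is klt and
\[
K_X+\Theta=g^\star(K_Y+\Delta)+E,
\]
where $E$ is $g$-exceptional and contains every $g$-exceptional prime divisor with positive coefficient.

\begin{lem}\label{factor}
Assume $(\dagger)$. Let $g':X'\to Y$ be a morphism and $\phi:X'\to T$ a contraction, both over $U$. If the fibres of $\phi$ are rationally chain connected and $g'^\star L$ is numerically $\phi$-trivial, then $g'$ factors through $\phi$.
\end{lem}

\begin{proof}
Since $L$ is positive on rational curves, $g'$ contracts every rational curve in a closed fibre of $\phi$, and therefore the whole fibre. The image $\Gamma$ of $X'$ in $T\times_UY$ is thus proper and quasi-finite over $T$, hence finite. The direct image of $\cO_\Gamma$ lies between $\cO_T$ and $\phi_\star\cO_{X'}=\cO_T$, so $\Gamma\cong T$. The projection $\Gamma\to Y$ gives the factorisation.
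\end{proof}

The following lemma is the main point of the paper.

\begin{lem}\label{key}
Assume $(\dagger)$, fix $\epsilon>0$, and put $D=K_X+\Theta+\epsilon A$. For every sufficiently large $t$ there is a birational map $X\dashrightarrow Z$ to a normal variety projective over $U$, such that:
\begin{enumerate}
\item its inverse contracts no divisor;
\item the induced map $h:Z\dashrightarrow Y$ is a morphism;
\item the pushforward of $D+tg^\star L$ to $Z$ is $\R$-Cartier and ample.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cP$ be the set of $\R$-Cartier divisors $M$ on $Y$ for which $\epsilon A+g^\star M$ is ample. It contains every nef divisor, and every divisor whose class is close enough to $0$ in $N^1(Y/U)$. For each $M\in\cP$, Bertini's theorem gives a klt pair $(X,B_M)$ with $B_M$ big and $K_X+B_M\sim_\R D+g^\star M$.

Let $\Sigma\subset N_1(Y/U)$ be the set of classes $z$ of $1$-cycles with integer coefficients such that $M\cdot z\geq-2n$ for all $M\in\cP$. These classes lie in a lattice. They are also bounded, because the image of $\cP$ in $N^1(Y/U)$ is a neighbourhood of $0$. Hence $\Sigma$ is finite, and we can fix $s>0$ so that
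\begin{equation}\label{gap}
sL\cdot z>2n\qquad\text{for every }z\in\Sigma\text{ with }L\cdot z>0.
\end{equation}

By (A), there is a terminating $(K_X+B_{sL})$-MMP over $U$, say $X=X_0\dashrightarrow\cdots\dashrightarrow X_m$. Write $D_i$ and $B_{M,i}$ for the pushforwards of $D$ and $B_M$ to $X_i$; each $B_{M,i}$ is big. We show by induction on $i$ that
\begin{center}
\emph{$g_i:X_i\dashrightarrow Y$ is a morphism, and $(X_i,B_{M,i})$ is klt for every $M\in\cP$.}
\end{center}
This holds for $i=0$. If it holds for $i$, then $K_{X_i}+B_{M,i}\sim_\R D_i+g_i^\star M$. Let $\phi:X_i\to T$ be the contraction of any $(D_i+sg_i^\star L)$-negative extremal ray $R$. By (B), some rational curve spans $R$. Among such curves, choose $C$ of least degree against a fixed ample Cartier divisor, and put $z=(g_i)_\star[C]$. Then
\[
D_i\cdot C+M\cdot z\geq-2n\qquad\text{for all }M\in\cP.
\]
Indeed, if the left side is negative, then (B) for $(X_i,B_{M,i})$ gives this bound for some rational curve spanning $R$, and hence for $C$ by minimality. Since $D_i\cdot C+sL\cdot z<0$, we obtain
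\[
M\cdot z>sL\cdot z-2n\qquad\text{for all }M\in\cP.
\]
As $L$ is nef, this shows that $z\in\Sigma$. Taking $M=0$ gives $sL\cdot z<2n$, so $L\cdot z=0$ by \eqref{gap}.

Thus $g_i^\star L$ is numerically $\phi$-trivial, and $g_i$ factors through $\phi$ by (C) and Lemma \ref{factor}. In particular $\phi$ is birational, so the program cannot end with a Mori fibre space. If $R$ is the ray of the next step, then $X_{i+1}$ maps to $T$, and hence to $Y$. The divisors $g_i^\star M$ and $g_{i+1}^\star M$ are pulled back from $T$, so this step is a divisorial contraction or a flip for all the pairs $(X_i,B_{M,i})$ at once. They therefore remain klt \cite[Corollaries 3.42 and 3.43]{KM}, and the induction is complete.

At the end, $D_m+sg_m^\star L$ is nef. For $t>s$, the divisor
\[
K_{X_m}+B_{tL,m}\sim_\R(D_m+sg_m^\star L)+(t-s)g_m^\star L
\]
is then nef too. By (A), it is $\R$-linearly equivalent to the pullback of an ample divisor by a contraction $\phi:X_m\to Z$. Both summands are nef, so both are numerically $\phi$-trivial. By (C) and Lemma \ref{factor} again, $g_m$ factors through $\phi$. Hence $\phi$ is birational, and $X\dashrightarrow Z$ has the three properties.
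\end{proof}

\begin{thm}[cf.\ Theorem \ref{tech}]\label{ample}
Under the hypotheses of Theorem \ref{tech}, let $H'$ be the strict transform of $H$ under $h:Y_H\to Y$. If $\epsilon>0$ is sufficiently small, and $t$ is sufficiently large depending on $\epsilon$, then
\[
h^\star(K_Y+\Delta+tL)+\epsilon H'
\]
is ample over $U$. In particular, $Y_H$ is projective over $U$.
\end{thm}

\begin{proof}
We first reduce to $(\dagger)$. Take an \'etale surjection $U'\to U_{\bar k}$ with $U'$ affine. The hypotheses survive base change to $U'$, because a curve in $Y\times_UU'$ maps onto a curve in $Y$, and a rational curve onto a rational curve. The formation of $Y_H$ commutes with this base change by Lemma \ref{proj}. Suppose that the theorem holds for each of the finitely many components of $Y\times_UU'$, and choose $\epsilon$ and $t$ that work for all of them. Write our divisor on $Y_H$ as a real combination of Cartier divisors. All nearby rational combinations are ample after base change to $U'$. They are then ample over $U$, since relative ampleness of a line bundle is fpqc local on the base. Our divisor lies in their convex hull, so it is ample as well. We may therefore assume $(\dagger)$.

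Next we choose $\epsilon$. Take an \'etale surjection $V\to Y$ with $V$ affine, and denote base change to $V$ by a subscript. Pick a regular function $f$ on $V$, non-zero on each component, with $\mathrm{div}(f)\geq H_V$. On $X_V$, consider
\[
G=\epsilon\,\mathrm{div}(f)-(E+\epsilon A)_V.
\]
Its pushforward to $V$ is effective. We take $\epsilon$ so small that every exceptional prime divisor of $X_V\to V$ has negative coefficient in $G$. This is possible because all of them appear in $E_V$.

Now let $t$ and $h:Z\to Y$ be as in Lemma \ref{key}, and write $E_Z$ and $A_Z$ for the pushforwards of $E$ and $A$. The divisor
\begin{equation}\label{onZ}
h^\star(K_Y+\Delta+tL)+E_Z+\epsilon A_Z
\end{equation}
is ample over $U$, so $E_Z+\epsilon A_Z$ is $\R$-Cartier and ample over $Y$. The pushforward of $G$ to $Z_V$ is thus anti-ample over $V$, and so it is effective by the negativity lemma. Every prime divisor on $Z_V$ comes from $X_V$, so by the choice of $\epsilon$ none of them is exceptional over $V$.

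It follows that $h$ is small, that $E_Z=0$, and that $A_Z$ is the strict transform of $H$. The divisor $A_Z$ is integral and $\R$-Cartier, hence $\Q$-Cartier, and it is ample over $Y$. Lemma \ref{proj} now identifies $Z$ with $Y_H$, and \eqref{onZ} with the divisor in the statement.
\end{proof}

\section{The Projectivity Criterion}

\begin{thm}[cf.\ Theorem \ref{main}]\label{final}
Let $\psi$ and $(Y,\Delta)$ be as in Theorem \ref{main}. If $\psi$ contracts no rational curve $C$ with $-[C]\in\NE(Y/U)$, then some small modification of $Y$ is $\Q$-factorial and projective over $U$.
\end{thm}

\begin{proof}
Choose finitely many nef $\R$-Cartier divisors whose classes span the same subspace of $N^1(Y/U)$ as the nef cone, and let $L$ be their sum. If a curve $C$ has $L\cdot C=0$, then each summand vanishes on $C$, and hence so does every nef class. Then $-[C]$ lies in the dual of the nef cone, which is $\NE(Y/U)$. By our hypothesis, $L$ is therefore positive on every rational curve.

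Chow's lemma for algebraic spaces \cite[Section 5.7]{RG} and resolution of singularities give a log resolution $g:X\to Y$ with $X$ projective over $U$. By Theorem \ref{ample}, $Y$ has a small modification that is projective over $U$.

Every such modification $Z$ satisfies $\rho(Z/U)\leq\rho(X/U)$. To see this, let $p:W\to X$ and $q:W\to Z$ be the projections from the normalised graph of $X\dashrightarrow Z$. Suppose that an $\R$-Cartier divisor $N$ on $Z$ has numerically trivial strict transform $N_X$ on $X$. Then $p^\star N_X-q^\star N$ is $q$-exceptional and numerically $q$-trivial, so it is zero by the negativity lemma. Hence $N$ is numerically trivial. Numerically independent divisors on $Z$ thus have numerically independent strict transforms, which gives the bound.

We may therefore choose $Z$ with $\rho(Z/U)$ maximal. With the strict transform of $\Delta$, it forms a klt pair. If a Weil divisor $F$ on $Z$ were not $\Q$-Cartier, then the small projective morphism $Z_F\to Z$ of Lemma \ref{proj} would not be an isomorphism, so it would contract a curve. Then $Z_F$ would be a small modification of $Y$, projective over $U$, with $\rho(Z_F/U)>\rho(Z/U)$. So $Z$ is $\Q$-factorial.
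\end{proof}

\begin{cor}[cf.\ Corollary \ref{maincor}]
Let $\psi$ and $(Y,\Delta)$ be as in Theorem \ref{main}, with $Y$ $\Q$-factorial. Then $\psi$ is projective exactly when it contracts no rational curve $C$ with $-[C]\in\NE(Y/U)$.
\end{cor}

\begin{proof}
An ample divisor is non-negative on $\NE(Y/U)$ and negative on $-[C]$ for every curve $C$, so a projective $\psi$ contracts no such curve. Conversely, if there is no such curve, choose $L$ and $g$ as in the proof of Theorem \ref{final}. Since $H$ is $\Q$-Cartier, we have $Y_H=Y$, and Theorem \ref{ample} shows that $\psi$ is projective.
\end{proof}

\begin{rmk}
For Moishezon spaces, where $U=\mathrm{Spec}(\mathbb{C})$, the proof can stop earlier. The variety $X_m$ in the proof of Lemma \ref{key} is already $\Q$-factorial and projective. The pushforward of $E+\epsilon A$ to it is nef over $Y$, so the argument with $G$ in the proof of Theorem \ref{ample} shows that $X_m\to Y$ is small. Thus $Y^{\mathrm{qf}}=X_m$ will do. Lemma \ref{proj}, the passage from $X_m$ to $Z$, and the argument with Picard numbers are needed only to allow an arbitrary base $U$ and an arbitrary field $k$.
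\end{rmk}

\begin{thebibliography}{99}
\bibitem{Art} Michael Artin, \textit{Algebraization of formal moduli: II. Existence of modifications}, Ann. of Math. 91 (1970), 88--135.
\bibitem{Bir} Caucher Birkar, \textit{On existence of log minimal models II}, J. Reine Angew. Math. 658 (2011), 99--113.
\bibitem{BCHM} Caucher Birkar, Paolo Cascini, Christopher Hacon and James McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.
\bibitem{BZ} Caucher Birkar and De-Qi Zhang, \textit{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016), 283--331.
\bibitem{HLX} Christopher Hacon, Yi Li and Lingyao Xie, \textit{Fujiki class $\mathcal{C}$ varieties and a K\"ahler criterion}, arXiv:2608.20588 (2026).
\bibitem{HM} Christopher Hacon and James McKernan, \textit{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007), 119--136.
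\bibitem{Har} Robin Hartshorne, \textit{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.
\bibitem{Has} Kenta Hashizume, \textit{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679 (2026).
\bibitem{Kaw88} Yujiro Kawamata, \textit{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988), 93--163.
\bibitem{Kaw91} Yujiro Kawamata, \textit{On the length of an extremal rational curve}, Invent. Math. 105 (1991), 609--611.
\bibitem{Kle} Steven Kleiman, \textit{Toward a numerical theory of ampleness}, Ann. of Math. 84 (1966), 293--344.
\bibitem{Kol} J\'anos Koll\'ar, \textit{Flips, flops, minimal models, etc.}, Surveys in Differential Geometry (Cambridge, MA, 1990), 113--199.
\bibitem{KM} J\'anos Koll\'ar and Shigefumi Mori, \textit{Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.
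\bibitem{LM} Shiji Lyu and Takumi Murayama, \textit{The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero}, arXiv:2209.08732 (2022).
\bibitem{McK} James McKernan, \textit{Rational curves on algebraic spaces}, Adv. Stud. Pure Math. 74 (2017), 313--319.
\bibitem{Pet} Thomas Peternell, \textit{Rational curves in Moishezon 3-folds}, Lecture Notes in Math. 1194, Springer, 1986, 133--144.
\bibitem{RG} Michel Raynaud and Laurent Gruson, \textit{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.
\bibitem{Sho} Vyacheslav Shokurov, \textit{Letters of a bi-rationalist. I. A projectivity criterion}, Contemp. Math. 207, Amer. Math. Soc., 1997, 143--152.
\bibitem{VP} David Villalobos-Paz, \textit{Moishezon spaces and projectivity criteria}, arXiv:2105.14630 (2021).
\end{thebibliography}

\end{document}
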